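# Rigorous thresholds for the splitting of a quantum droplet by a potential barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Gaussian barrier splits a one-dimensional quantum droplet, within the extended Gross-Pitaevskii equation. Above an explicit height, set by the lowest eigenvalue of a linear operator, every finite-energy solution of the untrapped equation leaves every bounded region. No smallness or symmetry of the initial state is required. After a quench, the mean separation then grows asymptotically linearly in time, and in an explicit parameter window a large droplet breaks into exactly two drops. For narrow barriers we also find the exact static fragmentation threshold: symmetric droplets exist if and only if the barrier is lower than the one supporting an antibound state at their chemical potential. Widening the barrier does not always favor fragmentation.

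## I. Introduction

Quantum fluctuations can bind an ultracold Bose mixture into a dilute liquid [1], as seen in potassium experiments [2]. In one dimension (1D), such droplets obey an extended Gross-Pitaevskii equation (eGPE) with cubic repulsion and quadratic attraction [3]. They develop a flat top at large atom number and can break up when strongly excited [4].

Localized potentials offer a direct way to manipulate them. Droplets pinned to a delta well are known in closed form [5], and collisions with wells and barriers have been simulated [5,6]. Bristy, Bougas, Katsimiga and Mistakidis [7] studied a Gaussian defect numerically. They found that symmetric droplets separate into two as a barrier is raised, and that a barrier quench can launch two fragments whose distance grows almost linearly. Two-component simulations show similar splitting [8]. These works leave open where the static threshold lies for a barrier of finite width, and whether quenched fragments escape for good.

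Two lines of mathematical work are close to these questions. Turner and Weinstein [9] proved that bound states of the cubic Schrödinger equation bifurcate from antibound states of a compactly supported potential. Their theorem is local near the bifurcation point. Virial estimates of Morawetz type [10,11] give local decay in 1D, but the results we know for attractive nonlinearities concern small or odd solutions [12]. A droplet centered on a barrier is neither.

Our main result is a local decay theorem for solutions of any size and symmetry (Result 2). It rests on two facts: the droplet pressure per particle is bounded below, and the barrier profile can itself serve as the virial weight. From it we deduce that a quenched droplet splits (Result 3). On the static side, we show that the antibound state gives a global, necessary and sufficient existence criterion for narrow barriers (Result 1). All numbers below are evaluations of closed-form bounds, and no simulations are used.

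Section II sets up the model. Section III treats stationary droplets, Section IV the dynamics, and Section V collects conclusions and open problems.

## II. Droplet model and barrier potential

With both interaction coefficients scaled to one, the eGPE of Ref. [7] is

$$
i\partial_t\psi=-\tfrac12\psi''+\left[V+\tfrac12\Omega^2x^2+g(|\psi|)\right]\psi,\qquad V=V_0e^{-x^2/2\sigma^2},\tag{1}
$$

where $g(r)=r^2-r$ and $V_0>0$. We set $\Omega=0$ except where the trap is mentioned. We write

$$
n=|\psi|^2,\quad j=\operatorname{Im}(\bar\psi\psi'),\quad \nu=V_0\sigma^2,\quad \kappa=\int V\,dx=\sqrt{2\pi}\,V_0\sigma .
$$

The interaction energy per particle is $e(r)=r^2/2-2r/3$. The pressure $P=n(g-e)$ satisfies

$$
P/n=\tfrac12\left(|\psi|-\tfrac13\right)^2-\tfrac1{18}\ge-\tfrac1{18},\tag{2}
$$

and it is negative exactly when $0<|\psi|<2/3$.

Equation (1) is globally well posed in $H^1$, with $x\psi\in L^2$ also required if $\Omega>0$ [13]. It conserves $N=\int n\,dx$ and the energy $E$. It is convenient to use

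$$
\mathcal E=E+\tfrac29N=\int\left[\tfrac12|\psi'|^2+\left(V+\tfrac12\Omega^2x^2\right)n+\tfrac12n\left(|\psi|-\tfrac23\right)^2\right]dx,\tag{3}
$$

in which every term is nonnegative.

Free droplets [3,4] have chemical potential $\mu=-k^2/2$ with $0<k<2/3$. Their peak amplitude is the root of $e=\mu$ below $2/3$, and

$$
N=\tfrac43\operatorname{artanh}\tfrac{3k}2-2k,\qquad \mathcal E_0(N)=\tfrac13k^3<\tfrac8{81}.\tag{4}
$$

The second formula follows from $dE/dN=\mu$, which also shows that $\mathcal E_0$ is concave.

We shall use the standard fact that any $f\in H^1$ with norm $N$ and momentum $p$ obeys

$$
\mathcal E_{V=0}[f]\ge\mathcal E_0(N)+p^2/2N.\tag{5}
$$

To verify it, remove $p$ by a Galilean boost and let $m=\max|f|$. If $m\ge2/3$, the inequality $X^2+Y^2\ge2XY$ gives $\mathcal E\ge2\int_0^{2/3}r(\frac23-r)\,dr=8/81$. If $m<2/3$, it gives

$$
E-e(m)N\ge2\int_0^m r\sqrt{2[e(r)-e(m)]}\,dr,
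$$

with equality for the free droplet of peak $m$. Thus $\mathcal E$ lies above a tangent line of the concave function $\mathcal E_0$, which proves Eq. (5).

## III. Static droplets on the barrier

### A. Fragmentation threshold

Fix $\mu=-k^2/2\in(-2/9,0)$. A *symmetric state* is a decaying solution, extended evenly to $x<0$, of

$$
\psi''=\left[k^2+2V+2g(|\psi|)\right]\psi,\qquad \psi(0)=a>0,\quad\psi'(0)=0.\tag{6}
$$

Let $\phi\ge\cosh kx$ solve the linear problem $\phi''=(k^2+2V)\phi$ with $\phi(0)=1$, $\phi'(0)=0$, and put

$$
J=\int_0^\infty|V'|\,(\phi^2-1)\,dx.
$$

By Sturm comparison, $J$ increases strictly and smoothly with $V_0$ from $0$ to $\infty$. Define $V_*(\mu,\sigma)$ by $J=k^2/2$.

**Result 1.**

(a) For any $\sigma$ and $V_0<V_*$, a positive symmetric state exists.

(b) If $\sigma\le1/5$, no symmetric state exists for $V_0\ge V_*$. As $V_0\uparrow V_*$, the states vanish on bounded intervals, and all their maxima lie at $|x|\ge k^{-1}|\ln(V_*-V_0)|-\text{const}$.

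(c) If $V_0<\mu+2/9$, a positive symmetric state exists for all sufficiently large $\sigma$.

The threshold has a spectral meaning. The linear equation gives $k^2\phi^2-\phi'^2\to k^2-2J$ as $x\to\infty$. This quantity is the product of $(k\phi+\phi')e^{-kx}$, which has a positive limit, and

$$
(k\phi-\phi')e^{kx}=k-2\int_0^xV\phi\,e^{kx'}dx'.
$$

At $V_0=V_*$ the last expression therefore decreases to zero. Then $\phi$ has no $e^{-k|x|}$ component, so it is an antibound state, and $\phi\le e^{k|x|}$. Inserting $\cosh kx\le\phi\le e^{kx}$ into $k=2\int_0^\infty V\phi e^{kx}dx$ yields

$$
\frac{k}{2I_k}\le V_*\le\frac{k}{I_k+I_0},\qquad I_k=\int_0^\infty e^{-x^2/2\sigma^2+2kx}dx.\tag{7}
$$

At $\mu=-0.2$ this gives $4.79<V_*<4.92$ for $\sigma=0.05$, and $2.27<V_*<2.40$ for $\sigma=0.1$. The first interval falls within the range $4.5\lesssim V_0\lesssim5$ over which Ref. [7] observed separation in a weak trap.

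### B. Existence of symmetric states

For a solution of Eq. (6) on $x\ge0$, define

$$
H=\tfrac12\psi'^2+(\mu-V-e)n,\qquad H'=|V'|\,n.
$$

The function $H$ increases strictly, and $\psi$ cannot vanish while $H<0$. At a point where $\psi=2/3$,

$$
H=\tfrac12\psi'^2+\tfrac49\left(\mu+\tfrac29-V\right),\qquad\psi''=-\tfrac43\left(\mu+\tfrac29-V\right).\tag{8}
$$

For $\psi>0$, set $y=\psi'/\psi$, $\tau=-H/n$ and $u=\psi/a$. Direct differentiation gives

$$
y^2=k^2+2e+2V-2\tau,\qquad y'=2P/n+2\tau,\tag{9}
$$

$$
\left[\phi^2(u/\phi)'\right]'=2g(\psi)\,u\phi.\tag{10}
$$

In particular, $u\le\phi$ as long as $0<\psi\le2/3$.

*Shooting argument.* Let $\mathcal A$ be the set of $a\in(0,2/3]$ for which $H>0$ or $\psi>2/3$ at some $x>0$. It is relatively open, and it contains $2/3$ by Eq. (8). We claim that a positive symmetric state exists whenever some $a_0\in(0,2/3)$ lies outside $\mathcal A$.

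Take $a=\inf(\mathcal A\cap(a_0,2/3])$, which is not in $\mathcal A$. Its solution has $H<0$ and $0<\psi\le2/3$ everywhere. It cannot touch $2/3$, because $\psi'=0$ and $\psi''\le0$ would give $H\ge0$ in Eq. (8).

Suppose that $H(\infty)=-\eta<0$, and choose $L$ with $V(L)<\min(\eta,\mu+2/9)$. Nearby solutions also have $0<\psi<2/3$ on $[0,L]$ and $H(L)<-\eta$. Beyond $L$, their $H$ grows by at most $4V(L)/9$ while $\psi\le2/3$. It stays negative, so by Eq. (8) they never reach $2/3$. This contradicts the choice of $a$. Hence $H(\infty)=0$, that is,

$$
\tau(x)=\int_x^\infty|V'(x')|\,\frac{n(x')}{n(x)}\,dx'.\tag{11}
$$

By Eq. (9), $|y|$ is bounded, so the Gaussian decay of $V'$ gives $\tau\to0$. At any distant critical point, Eq. (9) forces $\psi$ to be close to the free peak amplitude, and hence $y'<0$. All distant critical points are thus strict maxima, and $\psi$ is eventually monotone. A positive limit would require $g=e=\mu$, which happens only for $\mu=-2/9$. So $\psi\to0$, and the claim follows.

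*Proof of (a).* While $0<\psi\le2/3$, the bound $u\le\phi$ gives

$$
H/a^2\le J-\tfrac12k^2-e(a),
$$

which is negative for small $a$. By Eq. (8), $\psi$ could then reach $2/3$ only in the bounded region where $V>\mu+2/9$. There $\psi\le a\phi<2/3$ for small $a$. Thus small $a$ lie outside $\mathcal A$.

*Proof of (c).* Let $c(x)$ be the smaller root of $g(c)=\mu-V(x)$. It stays in a compact subset of $(0,1/3)$ that does not depend on $\sigma$. Choose $a=c(0)$ and write $\psi=c+\xi$. Then

$$
\xi''+\partial_\xi Y=-c'',\qquad Y=\int_0^\xi2z(1-2c-z)(c+z)\,dz.
$$

For small $\xi$, the quantity $\mathcal L=\xi'^2/2+Y$ is comparable to $\xi'^2+\xi^2$, and it obeys $\mathcal L'\le C|c'|\mathcal L+|c''|\sqrt{2\mathcal L}$. We have $\mathcal L(0)=0$, $\int|c'|=O(1)$ and $\int|c''|=O(1/\sigma)$. Gronwall's inequality gives $|\xi|+|\xi'|=O(1/\sigma)$ uniformly in $x$. Consequently $\psi<2/3$ and $H=P|_{\psi=c}+O(1/\sigma)<0$, so $a\notin\mathcal A$.

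### C. Absence of symmetric states above the threshold

To prove (b), consider any symmetric state. It has $H(\infty)=0$, so $H<0$, $\psi>0$, and Eq. (11) holds. At its maximum, Eq. (9) gives $P<0$, whence $\psi<2/3$ everywhere. Evaluating Eqs. (9) and (11) at $x=0$ yields

$$
\int_0^\infty|V'|\,(u^2-1)\,dx=\tfrac12k^2+e(a).\tag{12}
$$

*Step 1: a rough bound on the height.* Equations (2) and (9) give $y\ge-x/9$. Equation (11) then gives $\tau\ge\theta V$ with $\theta=(1+2\sigma^2/9)^{-1}$. Returning to Eq. (9), we obtain $y\ge2\theta\int_0^xV-x/9$. Since $u^2-1\ge2\ln u$, the left side of Eq. (12) is at least

$$
2\int_0^\infty Vy\,dx\ge\tfrac12\theta\kappa^2-\tfrac29\nu.
$$

The right side is below $2/9$. For $\sigma\le1/5$ it follows that

$$
\frac{\nu^2}{1+\nu}<\frac{2\sigma^2}{9\pi\theta}<0.00286,\qquad\text{so}\qquad\nu<0.055.
$$

*Step 2: comparison with the linear problem.* Put $b=a(1-a)$. We first check that

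$$
-g(\psi)u=au^2(1-au)\le b\phi^2.
$$

For $u\ge1$ this follows from $u\le\phi$. For $u<1$ it holds because $u^2(1-au)$ increases on $[0,1]$ when $a<2/3$, and $\phi\ge1$.

Integrating Eq. (10) twice gives $u/\phi\ge1-2bh$, where

$$
h(x)=\int_0^x\phi^{-2}(x')\int_0^{x'}\phi^3(x'')\,dx''dx'\le\tfrac12x^2\phi(x).
$$

Therefore $u^2\ge2u\phi-\phi^2\ge\phi^2(1-4bh)$. Using $-e(a)\ge2b/3$ in Eq. (12), we find

$$
\tfrac12k^2-J\ge b\left(\tfrac23-4K\right),\qquad K=\int_0^\infty|V'|\,\phi^2h\,dx.\tag{13}
$$

The linear equation implies $\phi\le e^{\beta x^2/\sigma^2}$ with $\beta=\nu+k^2\sigma^2/2<0.064$. A Gaussian integral then gives $K\le\nu/(1-6\beta)^2<0.145$. As $b>a/3$, Eq. (13) becomes

$$
0<a<36\left(\tfrac12k^2-J\right).
$$

This proves $V_0<V_*$ and also $a=O(V_*-V_0)$.

Finally, $\psi\le a\phi\le ae^{k|x|}$, while Eq. (6) requires $\psi>k^2/2$ at any maximum. These two bounds give the rest of (b).

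## IV. Droplet dynamics

### A. Evacuation of the barrier

Let $A(s)=\int_0^se^{-r^2/2}dr$, and let $\Lambda(\nu)$ be the lowest eigenvalue of

$$
-\frac{d^2}{ds^2}+\nu\,sA(s)\qquad\text{on }L^2(\mathbb R).
$$

It increases continuously from $0$ to $\infty$. Define

$$
\Gamma=\frac{\Lambda(V_0\sigma^2)-1/4}{\sigma^2}-\frac1{18},
$$

and let $V_e(\sigma)$ be the height at which $\Gamma=0$. We monitor the overlap with the barrier and the separation observable of Ref. [7],

$$
U(t)=\int e^{-x^2/2\sigma^2}n\,dx,\qquad D(t)=\int|x|\,n\,dx.
$$

**Result 2.** Let $V_0>V_e(\sigma)$, and let $\psi$ be any finite-energy solution.

(a) For every $\Omega\ge0$ and $T>0$,

$$
\int_0^TU\,dt\le\frac{\sigma\sqrt{\pi N\mathcal E}}{\Gamma}\,(2+\Omega T).\tag{14}
$$

(b) For $\Omega=0$, $\psi(x,t)\to0$ uniformly on bounded intervals as $t\to\infty$. In particular, there are no stationary states or breathers of any norm or symmetry.

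(c) If $\Omega=0$ and $\psi(x,0)$ is real and nonzero with $D(0)<\infty$, then $D(t)/t\to Nv$ for some $v>0$. Moreover, $D$ differs from a convex function by at most $\sqrt{2/\pi}\,\sigma N$.

*Proof.* The continuity and momentum equations are

$$
\partial_tn+j'=0,\qquad\partial_tj+\left(|\psi'|^2-\tfrac14n''+P\right)'=-n\,(V'+\Omega^2x).
$$

Their integrated forms below hold for finite-energy solutions by the usual regularization [13].

Choose the weight $W(x)=\sigma A(x/\sigma)$, so that $W'=\zeta^2$ with $\zeta=e^{-x^2/4\sigma^2}$, and $|W|\le W_\infty=\sigma\sqrt{\pi/2}$. Then $M=\int Wj\,dx$ obeys

$$
\dot M=\int\left[\zeta^2\left(|\psi'|^2+P\right)-\tfrac14(\zeta^2)''n-W(V'+\Omega^2x)\,n\right]dx.
$$

Following Ref. [11], substitute $w=\zeta\psi$. Integration by parts gives

$$
\int\left[\zeta^2|\psi'|^2-\tfrac14(\zeta^2)''n\right]dx=\int\left[|w'|^2+\tfrac12(\ln\zeta)''|w|^2\right]dx.
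$$

For our weight, $(\ln\zeta)''=-1/2\sigma^2$ and $-WV'=V_0\,sA(s)\,\zeta^2$ with $s=x/\sigma$. We arrive at the exact identity

$$
\dot M+\Omega^2\!\int xWn\,dx=\int\left\{|w'|^2+\left[V_0\,sA(s)-\frac1{4\sigma^2}+\frac Pn\right]|w|^2\right\}dx.\tag{15}
$$

The nonlinearity enters only through $P/n$. By Eq. (2) and the definition of $\Lambda$, the right side is at least $\Gamma U$, whatever the amplitude of $\psi$.

Equation (3) and the Cauchy-Schwarz inequality give

$$
|M|\le\sigma\sqrt{\pi N\mathcal E},\qquad\Omega^2\!\int xWn\,dx\le\Omega\,\sigma\sqrt{\pi N\mathcal E}.
$$

Integrating Eq. (15) in time proves (a).

For $\Omega=0$, the function $U$ is integrable and $\dot U=\int(\zeta^2)'j\,dx$ is bounded. Hence $U\to0$. Since $\psi$ is bounded in $H^1$, local convergence in $L^2$ implies local uniform convergence, which proves (b).

For real initial data, $M(0)=0$. As $M$ is bounded and strictly increasing, it has a positive limit, which we write as $W_\infty Nv$. The function $G=xW+\sigma^2\zeta^2$ satisfies $G'=W$ and $0\le G-W_\infty|x|\le\sigma^2$. Thus $\int Gn\,dx$ has time derivative $M$, is convex in time, and differs from $W_\infty D$ by at most $\sigma^2N$. This proves (c). ∎

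In a trap, Eq. (14) bounds the long-time average of $U$ by $\Omega\sigma\sqrt{\pi N\mathcal E}/\Gamma$. The same bound therefore holds for every trapped stationary state.

### B. Explicit barrier heights

For any real $q$, expanding $\int|w'+qAw|^2ds\ge0$ gives

$$
\int|w'|^2ds\ge\int\left(qe^{-s^2/2}-q^2A^2\right)|w|^2ds.
$$

We have $A^2\le sA$, and $1-e^{-s^2/2}\le sA/2$ by Chebyshev's integral inequality. Hence $\Lambda(q^2+q/2)\ge q$ for $q>0$, and for every width

$$
V_e(\sigma)\le\frac3{16\sigma^2}+\frac1{18}+\frac{\sigma^2}{324}.\tag{16}
$$

A better bound holds at small $\nu$. The ground state $w$ is even and decreases in $|s|$; normalize it on $s>0$. Since $A(\infty)=\sqrt{\pi/2}$ and $\int_0^\infty s[A(\infty)-A(s)]\,ds=A(\infty)/2$,

$$
\Lambda\ge\int_0^\infty\left(w'^2+\rho^{3/2}s\,w^2\right)ds-\tfrac12\rho^{3/2}w(0)^2,\qquad\rho=\left(\frac{\pi\nu^2}2\right)^{1/3}.
$$

The minimizer of the right side is the positive Airy function $\mathrm{Ai}(\rho^{1/2}s-z)$. The minimum is $\rho z$, where $R(-z)=-\rho/2$ and $R=\mathrm{Ai}'/\mathrm{Ai}$.

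Let $-\alpha=-1.01879\ldots$ be the first zero of $\mathrm{Ai}'$. The Riccati equation $R'(r)=r-R^2$ gives $R(r)\le(r^2-\alpha^2)/2$ on $[-\alpha,0]$. For $\rho<\alpha^2$ we conclude that $z\ge\sqrt{\alpha^2-\rho}$, so

$$
\Lambda(\nu)\ge\rho\sqrt{\alpha^2-\rho}.
$$

This yields $\Lambda(0.14)>0.266$ and $\Lambda(0.19)>0.310$. Consequently,

$$
V_e(\sigma)<0.14/\sigma^2\quad(\sigma\le\tfrac12),\qquad V_e(1)<0.19.\tag{17}
$$

Take $\sigma=0.5$, the width of the splitting quench in Ref. [7]. All solutions leave the barrier if $V_0\ge0.56$. On the other hand, Result 1(a) and Eq. (7) at $\mu=-0.2$ provide stationary states for all $V_0\le0.28$. The optimal evacuation height is thus located within a factor of two.

The dependence on the width is not monotone. At $V_0=0.2$, symmetric states exist for very narrow barriers by Result 1(a) and for very wide ones by Result 1(c). At $\sigma=1$, however, Eq. (17) excludes all stationary states. The trend reported in Ref. [7] for $\sigma<1$, that wider barriers fragment the droplet more easily, therefore eventually reverses.

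### C. Splitting after a quench

Start from the centered free droplet with norm $N$ and switch on the barrier at $t=0$. The solution remains even. The injected energy and the cost of fission into equal parts are

$$
E_p=\int V\,n(x,0)\,dx<\tfrac49\kappa,\qquad\Delta=2\mathcal E_0(N/2)-\mathcal E_0(N).
$$

By Eq. (4), $\mathcal E=\mathcal E_0(N)+E_p<\mathcal E_\kappa:=\frac8{81}+\frac49\kappa$, independently of $N$.

For $0<\varepsilon<1/3$, call a connected component of $\{|\psi|>\varepsilon\}$ a *drop* if $|\psi|$ exceeds $2/3-\varepsilon$ somewhere on it.

**Result 3.**

(a) If $E_p<\Delta$, the droplet never splits: $\inf_t|\psi(0,t)|>0$.

(b) If $V_0>V_e$, the asymptotic mean speed obeys $0<\frac12Nv^2\le E_p-\Delta$.

(c) If $V_0>V_e$ and $N>N_1:=\frac49+2\kappa$, then $|\psi|$ has two mirror-image peaks of height at least $\frac13(1-N_1/N)$ at all late times. Their distance tends to infinity.

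(d) Suppose that $V_0>V_e$ and $\kappa<2/3$. Set $\varepsilon^2=(\frac23-\kappa)/12$ and $N_2=2\mathcal E_\kappa/\varepsilon^2$. If $N>N_2$, there are exactly two drops at all late times. They are mirror images, each has norm at least $(N-N_2)/2$, and they recede to $\pm\infty$.

*Proof.* Parts (a) and (b) make rigorous the energy balance used for solitons in Ref. [14] and, without the term $\Delta$, for droplets in Ref. [7].

Suppose that $\psi(0,t_i)\to0$. Keep $\psi(x,t_i)$ on $x>0$ and continue it by $\psi(0,t_i)e^x$ on $x<0$. The resulting function has norm $N/2+o(1)$ and momentum $p_i=\int_0^\infty j\,dx$, and its $\mathcal E_{V=0}$ is at most $\mathcal E/2+o(1)$. Equation (5) gives

$$
E_p-\Delta\ge\limsup_i\,2p_i^2/N,
$$

which proves (a). If $V_0>V_e$, Result 2(b) allows any sequence $t_i\to\infty$. Also,

$$
M=2W_\infty p_i-2\int_0^\infty(W_\infty-W)\,j\,dx,
$$

and the last integral tends to zero by local decay. Hence $p_i\to Nv/2$, proving (b).

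For (c), combine $E\ge-\frac23N\max|\psi|$ with $E<\frac29(N_1-N)$. This bounds the maximum from below at all times. By Result 2(b), it is attained at points that leave every bounded interval, and by parity they come in pairs.

For (d), we use the interface estimate familiar from phase transitions [15]. Across a drop, $|\psi|$ rises from $\varepsilon$ to $2/3-\varepsilon$ and falls back. By Eq. (3), each drop contributes to $\mathcal E$ at least

$$
2\int_\varepsilon^{2/3-\varepsilon}r\left(\tfrac23-r\right)dr>\tfrac8{81}-\tfrac43\varepsilon^2=\tfrac14\mathcal E_\kappa.
$$

There are thus at most three drops. Outside them $|\psi|\le2/3-\varepsilon$, so Eq. (3) bounds the norm outside by $N_2$. As $N>N_2$, at least one drop is present. For any $L$, Result 2(b) gives $|\psi|<\varepsilon$ on $[-L,L]$ at late times. The drops then lie outside this interval and form mirror pairs, so there are exactly two. ∎

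The window in (d) is not empty. For $\sigma=1$ it contains $0.19\le V_0\le0.26$, and $N_2<40$ at $V_0=0.19$.

These results also distinguish the two barrier quenches displayed in Ref. [7], taken without the weak trap. Both have $V_0=1$ and $\mu=-0.2$, so that $N\simeq1.16$ and the peak density is below $0.208$. Equation (4) gives $k>0.57$ at norm $N/2$, whence $\Delta>0.039$.

- For $\sigma=0.05$, we have $E_p<0.027<\Delta$, and the droplet never splits.
- For $\sigma=0.5$, we have $V_0>V_e$. The barrier region empties permanently, and $D(t)\sim Nvt$ with $0<v<0.62$.

## V. Summary and perspectives

We have shown that a sufficiently high Gaussian barrier expels every finite-energy solution of the untrapped 1D eGPE. The required height follows from a linear eigenvalue problem and does not depend on the atom number. After a quench, the mean separation grows linearly at long times, and large droplets break into exactly two drops in an explicit window. For $\sigma\le1/5$, the antibound state of the barrier gives the exact height at which symmetric droplets cease to exist.

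Several questions remain open. The height $V_e$ is sufficient for evacuation, and we do not claim that it is optimal. For narrow barriers it scales as $\sigma^{-2}$, whereas $V_*$ scales as $\sigma^{-1}$, and the dynamics in this gap is not settled here. The speed $v$ is an average that includes evaporated atoms, so it does not determine the speed of an individual drop. At $V_0=1$ and $\sigma=0.5$, Result 3(c) guarantees surviving peaks for $N\ge3$. For the smaller droplet simulated in Ref. [7], we prove escape but not that the fragments stay self-bound. Relaxation in attractive wells, and the extension of Eq. (15) to two-component mixtures, are natural next problems.
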